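\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Homs}{\mathbf{Hom}}
\newcommand{\Emb}{\mathbf{Emb}}
\newcommand{\Sub}{\mathbf{Sub}}
\newcommand{\Isom}{\mathbf{I}}

\begin{document}

\title{Every algebraic local ring is the deformation ring of a tensor functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the versal deformation rings of tensor functors between finite tensor categories over an algebraically closed field $k$ of characteristic different from $2$. They are exactly the completed local rings of $k$-schemes of finite type at closed points. Each of them is the universal deformation ring of the restriction functor from a finite dimensional pointed Hopf algebra to a Hopf subalgebra. Thus, even in characteristic $0$, deformations of tensor functors can be obstructed in every algebraically possible way. We also show that every projective scheme is the scheme of Hopf subalgebras of a given isomorphism type in some finite dimensional Hopf algebra.
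\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $k$ be an algebraically closed field. Let $F:\mathcal C\to\mathcal D$ be a tensor functor, that is, an exact $k$-linear monoidal functor, between finite tensor categories over $k$ in the sense of \cite{EO}. One can deform $F$ over local Artinian $k$-algebras while keeping $\mathcal C$ and $\mathcal D$ fixed. These deformations are governed by a versal deformation ring $R(F)$, defined in \S\ref{s:def}. If $k$ has characteristic $0$ and both categories are semisimple, then $R(F)=k$ by Ocneanu rigidity \cite{ENO}. Without semisimplicity tensor functors move in families, and one is led to the following inverse problem.

\begin{question}
\label{q:inverse}
Which rings occur as $R(F)$? In particular, if $k$ has characteristic $0$, must $R(F)$ be smooth, or reduced, or a complete intersection?
\end{question}

We answer this completely when $2$ is invertible.

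\begin{thm}
\label{thm:main}
Suppose $\operatorname{char}k\ne2$. The following conditions on a complete local Noetherian $k$-algebra $S$ with residue field $k$ are equivalent.
\begin{enumerate}
\item[(a)] $S\cong R(F)$ for a tensor functor $F$ between finite tensor categories over $k$.
\item[(b)] $S$ is the completion of a finitely generated $k$-algebra at a maximal ideal.
\item[(c)] $S$ is the universal deformation ring of the restriction functor $\Rep A\to\Rep B$, for a finite dimensional pointed Hopf algebra $A$ and a Hopf subalgebra $B$.
\end{enumerate}
\end{thm}

The ring $S$ is obtained exactly, with no auxiliary power series variables. This comes from a global statement, which holds over any commutative ring $\Lambda$ containing $1/2$.

For Hopf algebras $A$ and $B$ which are finite and free over $\Lambda$, let $\Homs(B,A)$ be the affine $\Lambda$-scheme of Hopf algebra homomorphisms $B\to A$. Let $\Emb(B,A)$ be the open subscheme of \emph{embeddings}, meaning homomorphisms which are injective on every fibre. For a commutative $\Lambda$-algebra $R$, write $A_R=A\otimes_\Lambda R$. Let $\Sub(B,A)(R)$ be the set of Hopf subalgebras of $A_R$ which are, Zariski locally on $\Spec R$, images of embeddings of $B_R$.

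\begin{thm}
\label{thm:global}
Let $X$ be a $\Lambda$-scheme of finite presentation.
\begin{enumerate}
\item[(a)] If $X$ is affine, there are $A$ and $B$ as above with $\Emb(B,A)\cong X\sqcup X$. The two copies are exchanged by conjugation by a grouplike element.
\item[(b)] If $X$ is a closed subscheme of a projective space over $\Lambda$, there are $A$ and $B$ as above with $\Sub(B,A)\cong X$.
\end{enumerate}
\end{thm}

\begin{cor}
\label{cor:arith}
\begin{enumerate}
\item[(a)] Deciding whether one finite dimensional Hopf algebra over $\mathbb Q$ embeds in another is algorithmically equivalent to Hilbert's tenth problem over $\mathbb Q$.
\item[(b)] For every number field $L\subset\overline{\mathbb Q}$ there are finite dimensional Hopf algebras $A$ and $B$ over $\mathbb Q$ and a tensor functor $F:\Rep A_{\overline{\mathbb Q}}\to\Rep B_{\overline{\mathbb Q}}$ such that $R(F)=\overline{\mathbb Q}$ and the stabilizer of the isomorphism class of $F$ in $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ is $\operatorname{Gal}(\overline{\mathbb Q}/L)$.
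\end{enumerate}
\end{cor}

We first compare these statements with earlier work. The deformation theory of monoidal functors is due to Davydov \cite{Da} and to Crane and Yetter \cite{CY,Ye}. Continuous families of fibre functors in characteristic $0$ were found for Taft algebras and for finite supergroups; see \cite{EG,EO}. Those families are parametrized by vector spaces. Gainutdinov, Haferkamp and Schweigert \cite{GHS} and Faitg, Gainutdinov and Schweigert \cite{FGS} developed methods for computing Davydov--Yetter cohomology in the non-semisimple case, and gave many examples with nonzero first order deformations. We do not know of a previous treatment of Question \ref{q:inverse} itself.

The analogous inverse problem for representations of profinite groups was solved by Dorobisz \cite{Do} and by Eardley and Manoharmayum \cite{EM}. Theorem \ref{thm:global} is a universality theorem in the tradition of Mn\"ev \cite{Mn} and Vakil \cite{Va}. Part (b) parallels Reineke's theorem on quiver Grassmannians \cite{Re}, and likewise starts from a Veronese embedding. The Hopf algebras we use are liftings of quantum linear spaces, as constructed by Andruskiewitsch and Schneider \cite{AS} and by Beattie, D\u asc\u alescu and Gr\"unenfelder \cite{BDG}.

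Our results have the following limits. We let both the underlying functor of $F$ and its monoidal structure vary, whereas Davydov--Yetter theory fixes the underlying functor. We do not determine the rings that arise in that restricted problem, or from deformations of a tensor category itself. We also do not treat characteristic $2$.

The paper is organized as follows.

In \S\ref{s:def} we define $R(F)$ and show that it is always algebraic. This is the implication (a)$\Rightarrow$(b) of Theorem \ref{thm:main}.

In \S\ref{s:compute} we give a cohomological condition on a Hopf algebra $A$ under which deforming the restriction functor along $f:B\to A$ is the same as deforming $f$.

In \S\ref{s:examples} we verify this condition for crossed products of Clifford algebras with a suitable abelian $2$-group. The group removes all deformations of the forgetful functor. Homomorphisms between two such Hopf algebras which fix the group are graded isometries of bilinear forms, and we encode an arbitrary system of equations in these.

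\section{Deformation rings of tensor functors}
\label{s:def}

Write $\mathcal C$ and $\mathcal D$ as the categories of finite dimensional left modules over finite dimensional $k$-algebras $E$ and $E'$. The tensor product of $\mathcal D$ is exact in each variable, so it has the form
\begin{equation}
\label{eq:tensor}
(M,N)\longmapsto T'\otimes_{E'\otimes E'}(M\otimes_kN)
\end{equation}
for an $(E',E'\otimes E')$-bimodule $T'$ which is projective on the right. Let $T$ be the corresponding bimodule for $\mathcal C$.

For a commutative $k$-algebra $R$, let $\mathcal D_R$ be the category of $E'_R$-modules which are finitely generated and projective over $R$. Formula \eqref{eq:tensor}, with $\otimes_R$ in place of $\otimes_k$, makes $\mathcal D_R$ a monoidal category. Indeed, the associativity and unit constraints of $\mathcal D$ are given by isomorphisms of bimodules, and these extend by base change. If $\mathcal D=\Rep B$ for a Hopf algebra $B$, we get the usual tensor product over $R$ of $B_R$-modules.

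Let $\mathrm{Art}$ be the category of commutative local Artinian $k$-algebras with residue field $k$. For $R\in\mathrm{Art}$, a \emph{lift} of $F$ over $R$ is an exact $k$-linear monoidal functor $\tilde F:\mathcal C\to\mathcal D_R$ together with a monoidal isomorphism $\tilde F\otimes_Rk\cong F$. Let $\Def_F(R)$ be the set of isomorphism classes of lifts, where isomorphisms are monoidal and reduce to the identity of $F$.

The \emph{versal deformation ring} $R(F)$ is a hull of $\Def_F$ in the sense of Schlessinger \cite{Sch}. That is, there is a smooth morphism $\operatorname{Hom}(R(F),-)\to\Def_F$ which is bijective on $k[\epsilon]/(\epsilon^2)$. A hull is unique up to isomorphism. It is called \emph{universal} if this morphism is an isomorphism.

\begin{thm}
\label{thm:algebraic}
The ring $R(F)$ exists, and it is the completion of a finitely generated $k$-algebra at a maximal ideal.
\end{thm}

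\begin{proof}
By the Eilenberg--Watts theorem, $F\cong P_0\otimes_E-$ for an $(E',E)$-bimodule $P_0$ which is projective over $E$. Let $d=\dim_kP_0$ and fix a basis of $P_0$. The $(E',E)$-bimodule structures on $k^d$ form an affine scheme of finite type. Those which are projective over $E$ form an open subscheme $Y_0$. If $P$ is the tautological bimodule on $Y_0$, then $P\otimes_EM$ is a vector bundle for every $M\in\mathcal C$.

A monoidal structure on $P\otimes_E-$ consists of an isomorphism of $(E',E\otimes E)$-bimodules and an isomorphism of $E'$-modules
$$T'\otimes_{E'\otimes E'}(P\otimes_{\mathcal O_{Y_0}}P)\longrightarrow P\otimes_ET,
\qquad \mathbf 1_{\mathcal D}\otimes_k\mathcal O_{Y_0}\longrightarrow P\otimes_E\mathbf 1_{\mathcal C},$$
subject to the associativity and unit axioms. All four objects are vector bundles on $Y_0$, and the axioms are closed conditions. So the monoidal structures are parametrized by a $Y_0$-scheme $Y$ of finite type. The group $\mathrm{GL}_d$ acts on $Y$ by change of basis. Let $y\in Y(k)$ be the point given by $F$, and let $\hat Y=\operatorname{Hom}(\hat{\mathcal O}_{Y,y},-)$.

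Every lift of $F$ over $R\in\mathrm{Art}$ is given by an $R$-free bimodule, and the chosen basis of $P_0$ lifts to a basis of this bimodule. Hence
$$\Def_F(R)=\hat Y(R)\big/\ker\bigl(\mathrm{GL}_d(R)\to\mathrm{GL}_d(k)\bigr).$$
The quotient of a prorepresentable functor by a smooth formal group satisfies Schlessinger's conditions (H1)--(H3), and the quotient map is smooth. So $R(F)$ exists, and $\hat{\mathcal O}_{Y,y}\cong R(F)[[x_1,\dots,x_e]]$ for some $e$.

Choose $x_i'\in\mathcal O_{Y,y}$ congruent to $x_i$ modulo the square of the maximal ideal. Then $\hat{\mathcal O}_{Y,y}=R(F)[[x_1',\dots,x_e']]$. Therefore $R(F)$ is the completion of $\mathcal O_{Y,y}/(x_1',\dots,x_e')$.
\end{proof}

\section{Restriction functors}
\label{s:compute}

Let $A$ be a finite dimensional Hopf algebra over $k$. View $k$ as a module over the dual algebra $A^*$ by evaluation at $1\in A$. The bar complex computing $\Ext^*_{A^*}(k,k)$ is $k\xrightarrow{0}A\xrightarrow{d}A^{\otimes2}\xrightarrow{d}A^{\otimes3}\to\cdots$, where
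\begin{equation}
\label{eq:cobar}
d\alpha=1\otimes\alpha-\Delta(\alpha)+\alpha\otimes1,\qquad
dj=1\otimes j-(\Delta\otimes1)j+(1\otimes\Delta)j-j\otimes1.
\end{equation}
We impose the following condition, which depends only on the coalgebra $A$ and its grouplike element $1$.

\begin{hypo}
\label{hyp:rigid}
$\Ext^1_{A^*}(k,k)=0$ and $\Ext^2_{A^*}(k,k)=0$.
\end{hypo}

\begin{thm}
\label{thm:compare}
Assume Hypothesis $\ref{hyp:rigid}$. Let $f:B\to A$ be a homomorphism of finite dimensional Hopf algebras, and let $f^*:\Rep A\to\Rep B$ be restriction along $f$. Then $f^*$ has a universal deformation ring, namely the completed local ring of $\Homs(B,A)$ at $f$.
\end{thm}

\begin{example}
\label{ex:small}
Suppose $\operatorname{char}k\neq 2$. Let $A$ be the $8$-dimensional Hopf algebra generated by a grouplike element $g$ and an element $v$, with
$$g^4=1,\qquad gv=-vg,\qquad v^2=1-g^2,\qquad\Delta(v)=v\otimes1+g\otimes v.$$
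Let $B$ be generated by $g$ and $u_1,\dots,u_n$, with $g^4=1$, $gu_a=-u_ag$, $u_au_b+u_bu_a=0$ and $\Delta(u_a)=u_a\otimes1+g\otimes u_a$. Define $f$ by $f(g)=g$ and $f(u_a)=0$.

Theorem \ref{thm:clifford} below shows that Hypothesis \ref{hyp:rigid} holds and that the lifts of $f$ are the maps $u_a\mapsto t_av$ with $t_at_b=0$ for all $a,b$. Hence
$$R(f^*)=k[[t_1,\dots,t_n]]/(t_1,\dots,t_n)^2.$$
This ring is not reduced, and for $n\ge2$ it is not a complete intersection.
\end{example}

The proof of Theorem \ref{thm:compare} rests on the usual interpretation of the complex \eqref{eq:cobar} in terms of twists \cite{Da}.

\begin{lemma}
\label{lem:twist}
Assume Hypothesis $\ref{hyp:rigid}$, and let $R\in\mathrm{Art}$ have maximal ideal $\mathfrak m$.
\begin{enumerate}
\item[(i)] If $a\in1+\mathfrak mA_R$ and $\Delta(a)=a\otimes a$, then $a=1$.
\item[(ii)] Suppose $J\in1+\mathfrak m(A\otimes A)_R$ satisfies
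\begin{equation}
\label{eq:twist}
(\Delta\otimes1)(J)\,(J\otimes1)=(1\otimes\Delta)(J)\,(1\otimes J).
\end{equation}
Then $\Delta(a)J(a\otimes a)^{-1}=1$ for some $a\in1+\mathfrak mA_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r\ge1$. If $a=1+\alpha$ is grouplike and $\alpha\equiv0$ mod $\mathfrak m^r$, then $d\alpha\equiv0$ mod $\mathfrak m^{r+1}$. Since $\Ext^1$ vanishes, $d$ is injective on $A$, so $\alpha\equiv0$ mod $\mathfrak m^{r+1}$. Induction on $r$ gives (i).

If $J=1+j$ with $j\equiv0$ mod $\mathfrak m^r$, then \eqref{eq:twist} gives $dj\equiv0$ mod $\mathfrak m^{r+1}$. Since $\Ext^2$ vanishes, $j\equiv d\alpha$ mod $\mathfrak m^{r+1}$ for some $\alpha\in\mathfrak m^rA_R$. Put $a=1+\alpha$. Then $\Delta(a)J(a\otimes a)^{-1}$ again satisfies \eqref{eq:twist}, and it is congruent to $1$ mod $\mathfrak m^{r+1}$. Induction gives (ii).
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:compare}.}
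Let $R\in\mathrm{Art}$. A Hopf algebra homomorphism $\tilde f:B_R\to A_R$ lifting $f$ defines a lift $M\mapsto\tilde f^*(M\otimes_kR)$ of $f^*$. We show that this gives a bijection from the set of such $\tilde f$ to $\Def_{f^*}(R)$. It is clearly natural in $R$.

Let $\tilde F$ be a lift of $f^*$, and let $\omega$ be its composite with the forgetful functor to $R$-modules. Then $\omega\cong P\otimes_A-$, where $P=\omega(A)$ is a right $A_R$-module which is free over $R$ and comes with an isomorphism $P/\mathfrak mP\cong A$. A lift of $1\in A$ to $P$ defines a map $A_R\to P$. This map is surjective by Nakayama's lemma, and then bijective by comparison of ranks. So we may identify $\omega(M)$ with $M\otimes_kR$, compatibly with the given identification modulo $\mathfrak m$.

The natural endomorphisms of $M\mapsto M\otimes R$ form the algebra $A_R$, and those of $(M,N)\mapsto M\otimes N\otimes R$ form the algebra $(A\otimes A)_R$. Hence the monoidal structure $\omega(M)\otimes_R\omega(N)\to\omega(M\otimes N)$ is multiplication by an element $J\in1+\mathfrak m(A\otimes A)_R$. The associativity axiom is \eqref{eq:twist}. Changing our identification by $a\in1+\mathfrak mA_R$ replaces $J$ by $\Delta(a)J(a\otimes a)^{-1}$. By Lemma \ref{lem:twist}(ii) we may assume $J=1$. The unit axiom then forces the unit constraint to be the identity.

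The algebra $B_R$ acts on $\omega$ by natural endomorphisms. This gives an algebra homomorphism $\tilde f:B_R\to A_R$ lifting $f$. The monoidal and unit constraints of $\tilde F$ are $B_R$-linear, which says that $\tilde f$ respects comultiplications and counits. A bialgebra homomorphism between Hopf algebras respects antipodes. So $\tilde F$ comes from the Hopf algebra homomorphism $\tilde f$.

Finally, an isomorphism between the lifts defined by $\tilde f$ and $\tilde f'$ is a grouplike element $a\in1+\mathfrak mA_R$ with $\tilde f'=a\tilde fa^{-1}$. By Lemma \ref{lem:twist}(i), $a=1$ and $\tilde f=\tilde f'$. \qed

\section{Examples from Clifford algebras}
\label{s:examples}

Let $\Lambda$ be a commutative ring containing $1/2$, and let $N\ge1$. Let
$$G=\langle g_1\rangle\times\dots\times\langle g_N\rangle,\qquad\text{where $g_i$ has order $2^{i+1}$},$$
and let $\chi:G\to\{\pm1\}$ be the character with $\chi(g_i)=-1$ for all $i$. The orders of the $g_i$ are distinct, and
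\begin{equation}
\label{eq:degrees}
g_i\ne1\quad\text{and}\quad g_ig_j\ne1\qquad\text{for all $i,j$, including $i=j$.}
\end{equation}

\begin{dfn}
\label{dfn:H}
A \emph{graded form} $(V,\beta)$ is a direct sum $V=V_1\oplus\dots\oplus V_N$ of finite free $\Lambda$-modules with an arbitrary symmetric bilinear form $\beta$ on $V$. The $V_i$ need not be orthogonal to one another. Let $H(V,\beta)$ be the algebra generated by the group algebra $\Lambda G$ and the module $V$, with relations
\begin{equation}
\label{eq:relations}
gv=\chi(g)vg,\qquad vw+wv=\beta(v,w)(1-g_ig_j)
\end{equation}
for $g\in G$, $v\in V_i$ and $w\in V_j$. Put
$$\Delta(g)=g\otimes g,\qquad\varepsilon(g)=1,\qquad\Delta(v)=v\otimes1+g_i\otimes v,\qquad\varepsilon(v)=0.$$

If $(U,\gamma)$ is a second graded form, let $\Isom(U,V)$ be the affine $\Lambda$-scheme of \emph{graded isometries}. Its $R$-points are the $R$-linear maps $\phi:U_R\to V_R$, not necessarily injective, such that $\phi(U_i)\subset (V_i)_R$ for all $i$ and $\beta(\phi u,\phi u')=\gamma(u,u')$ for all $u,u'\in U$.
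\end{dfn}

\begin{thm}
\label{thm:clifford}
Let $A=H(V,\beta)$ and $B=H(U,\gamma)$.
\begin{enumerate}
\item[(a)] $A$ is a Hopf algebra, free of rank $2^{\operatorname{rank}V}|G|$ over $\Lambda$. If $\Lambda$ is a field, then $A$ is pointed, its group of grouplike elements is $G$, and it satisfies Hypothesis $\ref{hyp:rigid}$.
\item[(b)] The homomorphisms which are the identity on $G$ form an open and closed subscheme of $\Homs(B,A)$. Restriction to $U$ identifies this subscheme with $\Isom(U,V)$.
\item[(c)] If every $U_i$ is nonzero, then $\Emb(B,A)$ is the open subscheme of $\Isom(U,V)$ consisting of the maps which are injective on every fibre.
\end{enumerate}
\end{thm}

We deduce the results of \S\ref{s:intro} from this theorem before proving it.

\medbreak
\noindent{\bf Proof of Theorem \ref{thm:global}(a).}
By introducing new variables for products of two variables, we may write
$$X=\Spec\Lambda[t_1,\dots,t_n]/(q_1,\dots,q_s),\qquad\deg q_r\le2.$$
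Let $Q_r(x_0,\dots,x_n)$ be the quadratic form with $Q_r(1,t_1,\dots,t_n)=q_r$. Take $N=1+n+s$. The $N$ summands of $V$ are
\begin{itemize}
\item one copy of $\Lambda$, with general element $w=c$;
\item for $1\le a\le n$, a copy of $\Lambda^2$, with general element $w'_a=(y_a,z_a)$;
\item for $1\le r\le s$, a copy of $\Lambda^{n+1}$, with general element $w''_r=(x_{r0},\dots,x_{rn})$.
\end{itemize}
Let each summand of $U$ be $\Lambda$. A graded linear map $U_R\to V_R$ is then a tuple $(w,w'_a,w''_r)$ with coordinates in $R$. Define $\beta$, and the values of $\gamma$ on the corresponding pairs of basis vectors, by the following table and by symmetry. All blocks not listed are zero for both forms.
$$\begin{array}{c|c|c}
\text{pair}&\beta&\gamma\\ \hline
(w,w)&c^2&1\\
(w,w'_a)&cy_a&1\\
(w,w''_r)&cx_{r0}&1\\
(w'_a,w''_r)&y_ax_{ra}-z_ax_{r0}&0\\
(w''_r,w''_r)&Q_r(x_{r0},\dots,x_{rn})&0
\end{array}$$
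Here a diagonal block of $\beta$ is determined by its quadratic form because $1/2\in\Lambda$.

The equations of $\Isom(U,V)$ say that the last two columns agree. The first three rows give $c^2=1$ and $y_a=x_{r0}=c$. The fourth then gives $x_{ra}=z_a$. With $t_a=cz_a$, the fifth becomes $q_r(t_1,\dots,t_n)=0$. Therefore
\begin{equation}
\label{eq:iso}
\Isom(U,V)\cong\Spec\bigl(\Lambda[c]/(c^2-1)\bigr)\times X=X\sqcup X.
\end{equation}
Each of the vectors $w,w'_a,w''_r$ has a coordinate equal to the unit $c$, so every graded isometry is injective on every fibre. By Theorem \ref{thm:clifford}(c), $\Emb(B,A)=\Isom(U,V)$. Conjugation by $g\in G$ multiplies an isometry by $\chi(g)$. So it sends $c$ to $\chi(g)c$ and fixes each $t_a$. \qed

\medbreak
\noindent{\bf Proof of Theorem \ref{thm:global}(b).}
After a Veronese embedding, $X$ is cut out in some $\mathbb P^n_\Lambda$ by finitely many linear and quadratic forms. Replace each linear form by its products with all the coordinates. Then $X$ is defined by quadratic forms $Q_1,\dots,Q_s$ on $\Lambda^{n+1}$, and we may assume $s\ge1$.

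Take $N=s+1$. Let $V_r=\Lambda^{n+1}$ for $r\le s$, and let $V_{s+1}$ be the dual module. Let $\beta$ have quadratic form $Q_r$ on $V_r$, be the evaluation pairing between $V_r$ and $V_{s+1}$, and vanish on the other blocks. Let $U_r$ have rank $1$ for $r\le s$, let $U_{s+1}$ have rank $n$, and put $\gamma=0$.

By Theorem \ref{thm:clifford}(c), an embedding is given by a graded isometry $\phi$ which is injective on every fibre. Its image is generated by $G$ and the subbundles $\phi((U_i)_R)$. These subbundles are recovered by intersecting the image with the $(V_i)_R$, as one sees locally from the basis in Lemma \ref{lem:basis} below. So an $R$-point of $\Sub(B,A)$ is a tuple of subbundles $L_1,\dots,L_s\subset R^{n+1}$ of rank $1$ and $M\subset(R^{n+1})^*$ of rank $n$, such that $M$ annihilates each $L_r$ and $Q_r$ vanishes on $L_r$. The first condition says that $L_1=\dots=L_s=M^\perp$. The second says that this line is an $R$-point of $X$. \qed

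\medbreak
\noindent{\bf Proof of Theorem \ref{thm:main}.}
Clearly (c) implies (a), and (a) implies (b) by Theorem \ref{thm:algebraic}. Suppose $S=\hat{\mathcal O}_{X,x}$, where $X$ is affine of finite type over $k$ and $x\in X(k)$. Construct $A$ and $B$ as in the proof of Theorem \ref{thm:global}(a), and let $f:B\to A$ be the embedding corresponding to $(1,x)$ in \eqref{eq:iso}. Since $\Emb(B,A)$ is open in $\Homs(B,A)$, the completed local ring of $\Homs(B,A)$ at $f$ is $S$. By Theorems \ref{thm:clifford}(a) and \ref{thm:compare}, $S$ is the universal deformation ring of $f^*$. \qed

\medbreak
\noindent{\bf Proof of Corollary \ref{cor:arith}.}
The construction of $A$ and $B$ from equations for an affine $\mathbb Q$-scheme $X$ is effective, and $B$ embeds in $A$ exactly when $X(\mathbb Q)\ne\emptyset$. Conversely, a Hopf algebra homomorphism together with a linear left inverse is a solution of an explicit system of polynomial equations. This proves (a).

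For (b), take $X=\Spec L$ and let $F=f^*$, where $f$ lies over the given inclusion $L\subset\overline{\mathbb Q}$. Then $R(F)=\overline{\mathbb Q}$ by Theorem \ref{thm:compare}. A monoidal isomorphism $f^*\cong f'^*$ is a grouplike element conjugating $f$ to $f'$. So two embeddings give isomorphic functors exactly when they have the same image in $X(\overline{\mathbb Q})$. The isomorphism \eqref{eq:iso} is defined over $\mathbb Q$, and (b) follows. \qed

\medbreak
It remains to prove Theorem \ref{thm:clifford}. Choose an ordered basis $v_1,\dots,v_m$ of $V$ in which each $v_s$ lies in some $V_i$, and write $h_s$ for the corresponding $g_i$. For $S\subset\{1,\dots,m\}$, let $v_S$ be the product of the $v_s$ with $s\in S$, in increasing order, and let $h_S=\prod_{s\in S}h_s$. The next lemma is standard over a field \cite{AS,BDG}. We include a proof that works over $\Lambda$.

\begin{lemma}
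\label{lem:basis}
The algebra $A=H(V,\beta)$ is a Hopf algebra with $\Lambda$-basis $\{v_Sg\}$, where $S\subset\{1,\dots,m\}$ and $g\in G$. Moreover
\begin{equation}
\label{eq:coproduct}
\Delta(v_Sg)=\sum_{T\subset S}\pm\,v_{S\setminus T}\,h_Tg\otimes v_Tg,
\end{equation}
where the sign is that of the permutation which moves the elements of $T$ to the right of those of $S\setminus T$.
\end{lemma}

\begin{proof}
Let $G_0=\ker\chi$. It contains every $g_ig_j$. The second relation in \eqref{eq:relations} defines a Clifford algebra $C$ over the commutative ring $\Lambda G_0$, and $C$ is free over $\Lambda G_0$ on the $v_S$. The algebra $A$ is the crossed product $C\oplus Cg_1$, in which $g_1$ acts on $C$ by the parity automorphism and has square $g_1^2\in G_0$. This gives the basis.

Let $v\in V_i$ and $w\in V_j$. Since $g_i$ and $g_j$ anticommute with $v$ and $w$, the mixed terms in $\Delta(v)\Delta(w)+\Delta(w)\Delta(v)$ cancel. What remains is
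$$(vw+wv)\otimes1+g_ig_j\otimes(vw+wv).$$
We also have $\Delta(1-g_ig_j)=(1-g_ig_j)\otimes1+g_ig_j\otimes(1-g_ig_j)$. So $\Delta$ respects \eqref{eq:relations}, and $A$ is a bialgebra.

Multiplying out $\Delta(v_S)\Delta(g)$ gives \eqref{eq:coproduct}, since no reordering of the $v_s$ is needed. In particular the coalgebra $A$ is graded by $|S|$. The identity map is convolution invertible on the part $\Lambda G$ of degree $0$, and hence on $A$. So $A$ has an antipode.
\end{proof}

\begin{lemma}
\label{lem:coalgebra}
Let $R$ be a commutative $\Lambda$-algebra.
\begin{enumerate}
\item[(i)] Every grouplike element of $A_R$ is, locally on $\Spec R$, an element of $G$.
\item[(ii)] For $h\in G$, let $P_h=\{a\in A_R:\Delta(a)=a\otimes1+h\otimes a\}$. Then $P_{g_i}=R(1-g_i)\oplus(V_i)_R$, and $P_h=R(1-h)$ for all other $h$.
\item[(iii)] If $\Lambda$ is a field, then $A$ is pointed and $\Ext^n_{A^*}(\Lambda,\Lambda)=0$ for $n=1,2$.
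\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{e_{S,g}\}$ be the basis of $A^*$ dual to $\{v_Sg\}$. Put $e_g=e_{\emptyset,g}$ and $\xi_s=\sum_ge_{\{s\},g}$. By \eqref{eq:coproduct}, the $e_g$ are orthogonal idempotents with sum $1$, and
\begin{equation}
\label{eq:dual}
\xi_se_g=e_{h_sg}\xi_s,\qquad\xi_s^2=0,\qquad\xi_s\xi_t=-\xi_t\xi_s.
\end{equation}
The ordered monomials $\xi_Se_g=e_{S,g}$ form a basis, so these relations present $A^*$. Thus an $A^*$-module is the same as a $G$-graded module over the exterior algebra $\bigwedge(\xi_1,\dots,\xi_m)$, where $\xi_s$ has degree $h_s$.

Grouplike elements of $A_R$ are algebra homomorphisms $A^*\to R$. Such a homomorphism kills $\xi_se_g=e_{h_sg}\xi_se_g$, because $R$ is commutative and $h_s\ne1$. So it factors through the algebra of functions on $G$. This proves (i).

For (iii), the $\xi_s$ generate a nilpotent ideal of $A^*$ whose quotient is the algebra of functions on $G$. So $A$ is pointed. By the Koszul resolution, $\Ext^n$ of the trivial module with itself over the exterior algebra is $\operatorname{Sym}^nV$. The group $\Ext^n_{A^*}(\Lambda,\Lambda)$ is the part of this space of trivial $G$-degree. For $n=1$ the degrees which occur are among the $g_i^{-1}$, and for $n=2$ they are among the $(g_ig_j)^{-1}$. None is trivial, by \eqref{eq:degrees}.

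For (ii), the module $P_h$ is graded by $|S|$, so we treat each degree $n$ separately. Let $n\ge2$. The component of $\Delta(v_Sg)$ of bidegree $(n-1,1)$ is $\sum_{s\in S}\pm v_{S\setminus\{s\}}h_sg\otimes v_sg$. Distinct triples $(S,s,g)$ give distinct basis elements of $A\otimes A$, so this component of $\Delta$ is injective. Hence $P_h$ is zero in degree $n$. In degree $1$, the formula $\Delta(v_sg)=v_sg\otimes g+h_sg\otimes v_sg$ shows that $P_h$ is spanned by the $v_s$ with $h_s=h$. In degree $0$, comparing coefficients in $RG\otimes RG$ gives $R(1-h)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:clifford}.}
Part (a) follows from Lemmas \ref{lem:basis} and \ref{lem:coalgebra}.

By Lemma \ref{lem:coalgebra}(i), the restriction to $G$ of a homomorphism $f:B_R\to A_R$ is locally constant on $\Spec R$. So being the identity on $G$ is an open and closed condition. Suppose $f$ satisfies it, and let $u\in U_i$. By Lemma \ref{lem:coalgebra}(ii), $f(u)=\phi(u)+\lambda(1-g_i)$ with $\phi(u)\in(V_i)_R$ and $\lambda\in R$. Conjugation by $g_i$ negates $f(u)$ and $\phi(u)$, and it fixes $1-g_i$. Hence $2\lambda=0$, so $\lambda=0$.

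A graded linear map $\phi:U_R\to V_R$ respects the relations \eqref{eq:relations} exactly when
$$\bigl(\beta(\phi u,\phi u')-\gamma(u,u')\bigr)(1-g_ig_j)=0\qquad\text{for all $u\in U_i$ and $u'\in U_j$.}$$
By \eqref{eq:degrees}, $1$ and $g_ig_j$ are distinct basis elements of $A_R$. So this condition says that $\phi$ is an isometry. When it holds, $\phi$ extends to a unique algebra homomorphism which is the identity on $G$. This homomorphism respects $\Delta$ and $\varepsilon$, because it does so on generators. This proves (b).

For (c), let $f$ be an injective homomorphism over a field $K$, and choose $0\ne u\in (U_i)_K$. Then $h=f(g_i)$ is an element of $G$ of the same order as $g_i$. The element $f(u)$ lies in $P_h$, and by injectivity it does not lie in $K(1-h)=f(K(1-g_i))$. By Lemma \ref{lem:coalgebra}(ii), $h=g_j$ for some $j$, and comparing orders gives $j=i$. So every embedding, over any $R$, is the identity on $G$ on each fibre. It therefore lies in the subscheme $\Isom(U,V)$ of part (b).

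Finally, over a field, $f$ is injective if and only if $\phi$ is. One direction is clear. For the other, extend the image under $\phi$ of a homogeneous basis of $U$ to a homogeneous basis of $V$, with compatible orderings. Then $f$ carries the basis of $B$ given by Lemma \ref{lem:basis} injectively into the corresponding basis of $A$. \qed

\end{document}
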